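\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sz}{\mathscr{S}_0}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

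\begin{document}

\title{Design of arbitrary effective energies\\ for nematic liquid crystals\\ with a single species of colloidal particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dilute suspensions of identical convex particles in a Landau-de Gennes nematic. The host, the shape of the particles and the anchoring energy are fixed; only the positions and orientations of the particles may be chosen. Under a finite-dimensional condition on shape and anchoring, we prove that \emph{every} lower semicontinuous functional on $L^2(\Omega,K)$ is a homogenised limit of such suspensions, up to additive constants. Here $K$ is an explicit convex set of $Q$-tensors. The usual local energies are obtained from periodic arrangements, which depend neither on the container nor on the boundary data. Thus the elastic constants, the chirality and the bulk potential can all be prescribed at once. The condition holds for the planar anchoring of Fournier and Galatola, in an explicit range of coefficients, and for all shapes with an anisotropic distribution of normals.
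\end{abstract}

\section{Introduction}

A nematic colloid is a liquid crystal in which small solid particles have been dispersed. Each particle aligns the molecules next to it, and the elasticity of the nematic carries this alignment far away. A very small amount of solid can therefore have a large effect on the mixture; see the review \cite{Smalyukh}. Experiments such as \cite{Reznikov} indicate that a dilute mixture may act as a new liquid crystal, with material constants of its own. This raises a design question: \emph{which liquid crystals can be made by doping a given one?}

Effective models for nematic colloids have been derived in \cite{BCG,Bennett,Calderer}, among others. The design question was taken up by Canevari and Zarnescu \cite{CZ}, whose work is our starting point. They showed that the three coefficients of the quartic bulk potential can be tuned at will, using for each target a different surface energy, which need not be bounded from below. In \cite{CZ2} they produced linear terms by varying the shape of the particles, and began the study of regimes in which the total anchoring diverges. Microlattices, applications to cholesterics and critical Robin scalings are treated in \cite{Ceuca}, \cite{RAM} and \cite{CCZ}, respectively. In all these dilute limits the elastic energy of the mixture is that of the host.

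In this article we show that the whole free energy can be designed, and that one particle shape with one standard surface treatment is enough for all targets.

\bigskip
We work with the space of \textbf{$Q$-tensors}
\[
 \Sz:=\{Q\in\R^{3\times3}\colon Q=Q^{\mathsf T},\ \tr Q=0\}.
\]
The container is a bounded Lipschitz domain $\Omega\subseteq\R^3$. The inclusions are rotated copies, all of the same size, of a convex body $\cP$:
\begin{equation}\label{inclusions}
 \cP_\eps:=\bigcup_i\big(x^i_\eps+\eps^\alpha R^i_\eps\cP\big),
 \qquad \Omega_\eps:=\Omega\setminus\cP_\eps .
\end{equation}
Their centres are at least $\eps$ apart and $\alpha>1$, so their total volume tends to zero. The free energy of $Q\colon\Omega_\eps\to\Sz$ is
\begin{equation}\label{Feps}
 \cF_\eps[Q]:=\int_{\Omega_\eps}\big(f_e(\nabla Q)+f_b(Q)\big)\,\d x
 +\int_{\partial\cP_\eps}f_s(Q,\nu)\,\d\sigma ,
\end{equation}
where $\nu$ is the exterior normal to $\Omega_\eps$. In contrast with \cite{CZ}, the surface integral carries no $\eps$-dependent factor.

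The \textbf{elastic energy} and the \textbf{bulk potential} describe the host. The standard choices are
\begin{gather}
 f_e(\nabla Q)=L_1\,\partial_kQ_{ij}\partial_kQ_{ij}+L_2\,\partial_jQ_{ij}\partial_kQ_{ik}
 +L_3\,\partial_jQ_{ik}\partial_kQ_{ij},\label{fe}\\
 f_b(Q)=a\tr(Q^2)-b\tr(Q^3)+c\,(\tr(Q^2))^2. \label{fb}
\end{gather}
Our main example of \textbf{surface energy} is the usual model of planar degenerate anchoring, due to Fournier and Galatola \cite{FG}:
\begin{equation}\label{FG}
 f_s(Q,\nu)=W_1\big|\tilde Q-\Pi\tilde Q\Pi\big|^2+W_2\big(|\tilde Q|^2-s^2\big)^2,
\end{equation}
where $\tilde Q:=Q+\frac s3\Id$, $\Pi:=\Id-\nu\otimes\nu$ and $W_1,W_2,s>0$.

\bigskip
For this example our results are as follows. Let $\cP$ be, say, any rectangular box other than a cube, and suppose that
\begin{equation}\label{r}
 r^2:=\frac23s^2-\frac{4W_1}{15W_2}>0 .
\end{equation}
Then every $L^2$-lower semicontinuous functional of fields with $|Q|\le r$ is the $\Gamma$-limit of $\cF_\eps-c_\eps$, for suitable positions, orientations and constants $c_\eps$. Since $\Gamma$-limits are always lower semicontinuous, this identifies all the effective energies on this set of fields. Every Landau-de Gennes energy is obtained from a periodic arrangement. The mixture may be stiffer or softer than the host by any factor, and it may be cholesteric although neither the host nor the particles are chiral. For a one-constant host, the radius $r$ is asymptotically optimal as $W_1/W_2\to0$.

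The mechanism is the following. A dense cloud of particles with a suitable distribution of orientations leaves only two values available to $Q$. An $H^1$-map cannot jump, so a connected cloud is a rigid two-state switch. Curves and points have zero capacity in $\R^3$. Hence a switch can be extended along thin wires, and two switches can be coupled at a point, without disturbing the host. We assemble the switches into a system with $N$ states, in which each state has a prescribed energy and draws the host towards a prescribed field.

Several ideas come from earlier work. The strategy of identifying a closure through successive limits is that of Camar-Eddine and Seppecher \cite{CS1,CS2}, who treated quadratic diffusion and elasticity energies with unbounded contrast in the coefficients. Thin fibres are a known source of non-local effects \cite{BB,MK}. Our switches act on the host through the ``strange term'' of \cite{MK,CM}. The encoding of arbitrary states by pairwise interacting spins is familiar in optimisation and statistical mechanics \cite{Lucas,DC}.

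\bigskip
Section~\ref{sec:main} contains the assumptions and the statements. In Section~\ref{sec:prop} we set up a notion of approximation that can be iterated and glued, and we identify a first family of limits. The construction and the proofs of the main theorems occupy Section~\ref{sec:conv}. Section~\ref{sec:LdG} deals with the energies \eqref{fe}--\eqref{FG}, and two facts about rotations are proved in the Appendix.

\section{Standing assumptions and the main results}\label{sec:main}

We write $Q\cdot P:=\tr(QP)$, $|Q|^2:=Q\cdot Q$, and $R*Q:=RQR^{\mathsf T}$ for $R\in\SO$. This action of $\SO$ on $\Sz$ is irreducible. The Haar probability measure is denoted by $\d R$. Domains are open and connected. The letter $C$ and the symbol $\lesssim$ refer to constants that do not depend on the parameter being sent to its limit.

\paragraph*{Assumptions.}
\begin{enumerate}[label=(H$_{\arabic*}$),ref=H$_{\arabic*}$]
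\item\label{H1} $1<\alpha<3/2$, and $\cP\subseteq\R^3$ is compact and convex, with the origin in its interior.
\item\label{H2} $f_e$ is a positive definite quadratic form on $\Sz\otimes\R^3$, invariant under the natural action of $\SO$.
\item\label{H3} $f_b$ is continuous and $|Q|^2\lesssim f_b(Q)\lesssim1+|Q|^4$.
\item\label{H4} $f_s$ is continuous on $\Sz\times\mathbb S^2$, $0\le f_s(Q,\nu)\lesssim1+|Q|^4$, and $f_s(R*Q,R\nu)=f_s(Q,\nu)$ for all $R\in\SO$.
\end{enumerate}
Adding constants to $f_b$ or $f_s$ only adds a constant to $\cF_\eps$. Thus \eqref{H3} covers \eqref{fb} whenever $c>0$, at any temperature.

Let $\nu_{\cP}$ be the inward normal to $\partial\cP$. We define
\[
 \Psi(Q,R):=\int_{\partial\cP}f_s(Q,R\nu_{\cP})\,\d\sigma,\qquad
 \bar f_s(Q):=\frac1{4\pi}\int_{\mathbb S^2}f_s(Q,\nu)\,\d\nu ,
\]
so that $\int\Psi(Q,R)\,\d R=\sigma(\partial\cP)\bar f_s(Q)$. Let $\cV$ be the linear space of the functions
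\[
 v_\rho(Q):=\int_{\SO}\rho(R)\Psi(Q,R)\,\d R,\qquad\rho\in C(\SO).
\]
The last two assumptions say that the anchoring promotes order, and that the orientation of the particles can select one or two of the ordered states.
\begin{enumerate}[label=(H$_{\arabic*}$),ref=H$_{\arabic*}$,start=5]
\item\label{H5} The set $\cN$ of minimisers of $\bar f_s$ is non-empty and lies in a sphere $\{|Q|=r\}$, with $r>0$.
\item\label{H6} There are $v,w\in\cV$ and $B\in\Sz$ such that $v$ has exactly one minimiser $A_*$ on $\cN$, and $Q\mapsto w(Q)+B\cdot Q$ has exactly two minimisers $A_0$, $A_1$ on $\cN$.
\end{enumerate}
We verify them in Section~\ref{sec:LdG}. The set $\cN$ is compact and invariant under rotations. Its convex hull
\[
 K:=\operatorname{conv}\cN
\]
is a neighbourhood of $0$ (Lemma~\ref{lem:span}). For the anchoring \eqref{FG}, it is the ball of radius $r$ given by \eqref{r}.

\paragraph*{The functionals.}
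An \emph{$\eps$-configuration} in $\Omega$ is a finite, possibly empty, union \eqref{inclusions} with $x^i_\eps\in\Omega$, $R^i_\eps\in\SO$ and
\[
 \dist(x^i_\eps,\partial\Omega)\ge\eps,\qquad|x^i_\eps-x^j_\eps|\ge\eps\quad\text{for }i\ne j .
\]
We always assume that $4\eps^\alpha\operatorname{diam}\cP<\eps$. The inclusions are then disjoint, and $|\cP_\eps|\lesssim\eps^{3\alpha-3}\to0$.

As in \cite{CZ}, we identify $Q\in H^1(\Omega_\eps,\Sz)$ with its extension $E_\eps Q\in H^1(\Omega,\Sz)$ that is harmonic inside each inclusion. We set $\cF_\eps:=+\infty$ on the rest of $L^2(\Omega,\Sz)$. The other functionals in this section are also extended by $+\infty$, and $\Gamma$-convergence refers to the $L^2$-distance. We refer to \cite{DalMaso} for its basic properties.

\paragraph*{Main results.}
The first theorem produces a \emph{material}, that is, a periodic pattern that works in every container. Given $h>0$ and an $\eps$-configuration in $(0,h)^3$, its \emph{periodic repetition in $\Omega$} is obtained by translating it to every cube $hz+(0,h)^3$, $z\in\Z^3$, that lies in $\Omega$ at distance at least $h$ from $\partial\Omega$. This is an $\eps$-configuration in $\Omega$.

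\begin{theorem}\label{th:periodic}
Assume \eqref{H1}--\eqref{H6}. Let $f\colon K\times(\Sz\otimes\R^3)\to\R$ be continuous and convex in its second argument. Suppose that, for some $\lambda_f>0$,
\[
 \lambda_f^{-1}|D|^2-\lambda_f\le f(Q,D)\le\lambda_f(1+|D|^2).
\]
Then there exist periods $h_\eps\to0$ and $\eps$-configurations in $(0,h_\eps)^3$ with the following property. For every bounded Lipschitz domain $\Omega$ there are constants $c_\eps$ such that the energies $\cF_\eps$ of the periodic repetitions in $\Omega$ satisfy:
\begin{enumerate}[label=(\roman*)]
\item if $\eps_n\to0$ and $\cF_{\eps_n}[Q_n]-c_{\eps_n}$ is bounded from above, then $(Q_n)$ is relatively compact in $L^2(\Omega)$;
\item $\cF_\eps-c_\eps$ $\Gamma$-converges to
\[
 \cF_0[Q]:=\int_\Omega f(Q,\nabla Q)\,\d x,\qquad Q\in H^1(\Omega,K);
\]
\item statement (ii) remains true if the condition $Q=g$ on $\partial\Omega$ is imposed on all the functionals, where $g$ is the trace of any map in $H^1(\Omega,K)$.
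\end{enumerate}
\end{theorem}

If periodicity is not required, then the target need not have any structure.

\begin{theorem}\label{th:all}
Assume \eqref{H1}--\eqref{H6}, and let $\Omega$ be a bounded Lipschitz domain. Let $\cF_0\colon L^2(\Omega,K)\to\R\cup\{+\infty\}$ be not identically $+\infty$. There exist $\eps$-configurations in $\Omega$ and constants $c_\eps$ such that $\cF_\eps-c_\eps$ $\Gamma$-converges to $\cF_0$ if and only if $\cF_0$ is lower semicontinuous. If the sublevel sets of $\cF_0$ are compact, the configurations can be chosen so that Theorem~\ref{th:periodic}(i) holds as well.
\end{theorem}

This includes, for instance, Oseen-Frank energies, energies with higher derivatives and non-local energies, as long as they are lower semicontinuous.

\begin{corollary}\label{cor:min}
Consider the setting of Theorem~\ref{th:periodic}, with or without boundary datum, or that of Theorem~\ref{th:all} with compact sublevel sets. Global minimisers of $\cF_\eps$ exist and converge in $L^2$, along subsequences, to global minimisers of $\cF_0$. If $Q_0$ is the unique minimiser of $\cF_0$ in a closed $L^2$-ball around $Q_0$, then there are $L^2$-local minimisers $Q_\eps$ of $\cF_\eps$ such that $Q_\eps\to Q_0$ in $L^2$.
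\end{corollary}

\begin{remark}\label{rk:area}
Given any function $\Sigma(\eps)\to+\infty$, in both theorems we may require that $\sigma(\partial\cP_\eps)\le\Sigma(\eps)|\Omega|$ for small $\eps$. This is sharp, because the theorems fail if the total area stays bounded. They also fail for convex anchoring energies, such as the Rapini-Papoular one. See Proposition~\ref{prop:obstr}.
\end{remark}

\begin{remark}
As in \cite{CZ}, the particles are held in place. Our arrangements involve several length scales, and we give no rate of convergence. The convergence of minimisers is in $L^2$, whereas in \cite{CZ} it is in $H^1$. The mixture may also have metastable states with no counterpart for $\cF_0$, and we make no claim about its dynamics.
\end{remark}

\paragraph*{Additional notation.}
The construction takes place in a bounded Lipschitz domain $Y$, which will be either $\Omega$ or a periodicity cell. We abbreviate $H^1:=H^1(Y,\Sz)$, $H^1_0:=H^1_0(Y,\Sz)$ and $\|\cdot\|:=\|\cdot\|_{L^2(Y)}$. The energy of the pure host is
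\[
 \cH_U[Q]:=\int_U\big(f_e(\nabla Q)+f_b(Q)\big)\,\d x,\qquad\cH:=\cH_Y ,
\]
and it satisfies $\cH[Q]\gtrsim\|Q\|_{H^1}^2$. For $\rho\in C_{\mathrm c}(Y\times\SO)$ we set
\[
 J_\rho[Q]:=\int_Y\int_{\SO}\rho(x,R)\Psi(Q(x),R)\,\d R\,\d x .
\]
Since $H^1$ embeds compactly in $L^4$, both $J_\rho$ and $\int f_b(Q)$ are continuous along weakly convergent sequences in $H^1$. Finally, $I(\cdots)$ stands for the functional that equals $0$ if the condition in brackets holds almost everywhere, and $+\infty$ otherwise.

\section{Properties of the functionals $\cF_\eps$ and of their limits}\label{sec:prop}

In this section we only assume \eqref{H1}--\eqref{H4}.

\subsection{Analytical tools: Extension and capacity}

For any $\eps$-configuration in $Y$, the harmonic extension satisfies
\begin{equation}\label{ext}
 \|\nabla E_\eps Q\|\le C\|\nabla Q\|_{L^2(Y\setminus\cP_\eps)},
\end{equation}
with $C$ depending only on $\cP$; see \cite[Section~3.1]{CZ}. Indeed, the estimate for the extension from $2\cP\setminus\cP$ to $\cP$ is invariant under scaling, and the doubled inclusions are disjoint. We will also use two standard facts about small sets.

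\begin{lemma}\label{lem:small}
If $Q_n\wto Q$ in $H^1$ and $|N_n|\to0$, then $\liminf_n\cH_{Y\setminus N_n}[Q_n]\ge\cH[Q]$.
\end{lemma}
\begin{proof}
We have $\mathbf 1_{Y\setminus N_n}\nabla Q_n\wto\nabla Q$ in $L^2$ and $f_b(Q_n)\to f_b(Q)$ in $L^1$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $\Gamma\subseteq Y$ be a finite union of points and closed segments, and let $A\colon\R^3\to\Sz$ be smooth. Every $Q\in H^1$ is a strong $H^1$-limit of maps that coincide with $A$ on $\{Q=A\}$ and in a neighbourhood of $\Gamma$.
\end{lemma}
\begin{proof}
By truncating the components of $Q-A$, we may assume that $Q-A$ is bounded. Logarithmic cut-offs provide functions $0\le\zeta_n\le1$, equal to $1$ near $\Gamma$, with $\zeta_n\to0$ in $H^1(Y)$. The maps $A+(1-\zeta_n)(Q-A)$ have the required properties.
\end{proof}

\subsection{Attainable functionals}

We will take several limits in succession and then glue many cells together. For this purpose we use a variant of the epigraphical distance \cite{AW} that respects boundary values.

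Let $0<\delta<1$. Two functionals $\cG,\cG'\colon H^1\to\R\cup\{+\infty\}$ are \emph{$\delta$-close} if for every $Q$ with $\cG[Q]\le1/\delta$ there is $Q'$ such that
\begin{equation}\label{close}
 Q'\in Q+H^1_0,\qquad\|Q'-Q\|\le\delta,\qquad\cG'[Q']\le\cG[Q]+\delta ,
\end{equation}
and the same holds with $\cG$ and $\cG'$ exchanged. We call $\cG$ \emph{attainable} if for every $\delta$ there are $\eps_0,\Sigma_0>0$ with the following property: for each $\eps\le\eps_0$ there are an $\eps$-configuration in $Y$, of area at most $\Sigma_0$, and a constant $c$ such that $\cF_\eps-c$ is $\delta$-close to $\cG$.

If $\delta<1/2$, two functionals that are $\delta$-close to a third one are $2\delta$-close to each other. Therefore, a functional that is $\delta$-close to some attainable functional for every $\delta$ is itself attainable. Adding a constant also preserves attainability.

We say that $\cG$ is \emph{supported in} a compact set $Z\subseteq Y$ if $\cG[Q]-\cH[Q]$ depends only on $Q|_Z$. We write $\cG_n\to\cG$ if
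\begin{itemize}
\item $\cG$ and all the $\cG_n$ are supported in the same compact subset of $Y$;
\item $\bigcup_n\{\cG_n\le M\}$ is bounded in $H^1$ for every $M$;
\item $\cG_n$ $\Gamma$-converges to $\cG$ on $H^1$, endowed with the $L^2$-distance.
\end{itemize}
In this case $\cG$ is $L^2$-lower semicontinuous, and its sublevel sets are bounded in $H^1$. This convergence is preserved if we add a constant or a term $J_\rho$ with $\rho\ge0$. It also commutes with minima over a fixed finite set of indices.

\begin{lemma}\label{lem:close}
If $\cG_n\to\cG$ and $0<\delta<1$, then $\cG_n$ is $\delta$-close to $\cG$ for large $n$.
\end{lemma}
\begin{proof}
Let $Z$ be the common supporting set. We first correct boundary values. Suppose that $U_n\wto Q$ in $H^1$, and let $\tilde W_n$ minimise $\int_Yf_e(\nabla W)$ in $U_n-Q+H^1_0$. As $\tilde W_n$ depends linearly and continuously on $U_n-Q$, we have $\tilde W_n\wto0$. By Caccioppoli's inequality, $\tilde W_n\to0$ strongly in $H^1_{\mathrm{loc}}(Y)$. Take $\zeta\in C^\infty_{\mathrm c}(Y)$ with $\zeta=1$ on $Z$, and set
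\[
 W_n:=(1-\zeta)\tilde W_n,\qquad e_n:=\int_Yf_e(\nabla W_n)\,\d x\ge0 .
\]
Then $W_n=0$ on $Z$, $U_n-W_n\in Q+H^1_0$, and $W_n-\tilde W_n\to0$ strongly in $H^1$.

Let $\mathcal B$ be the bilinear form associated with $\int_Yf_e(\nabla\,\cdot\,)$. Since $\mathcal B(\cdot,\tilde W_n)$ vanishes on $H^1_0$, every bounded sequence $V_n\in Q+H^1_0$ satisfies
\[
 \mathcal B(V_n,W_n)=\mathcal B(Q,\tilde W_n)+\mathrm o(1)\to0 .
\]
Hence, for any functionals $\cG'_n$ supported in $Z$,
\begin{equation}\label{split}
 \cG'_n[V_n+W_n]=\cG'_n[V_n]+e_n+\mathrm o(1).
\end{equation}
In particular, if $U_n$ is a recovery sequence for $Q$, so is $U_n-W_n$. Thus every $Q$ with $\cG[Q]<+\infty$ has a bounded recovery sequence $Q_n\in Q+H^1_0$.

Suppose now that the lemma is false. Then, along a subsequence, one of the two conditions in the definition of closeness fails at a map $U_n$. These maps are bounded in $H^1$, so we may assume that $U_n\wto Q$. We define $W_n$ and $e_n$ as above.

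If the failing condition is the one with $\cG_n[U_n]\le1/\delta$, then \eqref{split} and the $\Gamma$-lim\,inf inequality give
\[
 \cG[Q+W_n]=\cG[Q]+e_n+\mathrm o(1)\le\cG_n[U_n-W_n]+e_n+\mathrm o(1)=\cG_n[U_n]+\mathrm o(1).
\]
If it is the one with $\cG[U_n]\le1/\delta$, we use a recovery sequence $Q_n\in Q+H^1_0$ and the lower semicontinuity of $\cG$:
\[
 \cG_n[Q_n+W_n]\le\cG[Q]+e_n+\mathrm o(1)\le\cG[U_n-W_n]+e_n+\mathrm o(1)=\cG[U_n]+\mathrm o(1).
\]
Both $Q+W_n$ and $Q_n+W_n$ belong to $U_n+H^1_0$, and their $L^2$-distance from $U_n$ tends to zero. In either case we have a contradiction.
\end{proof}

\subsection{Convergence of the surface integral}

The starting point of the construction is a version, for fixed anchoring strength, of the homogenisation results in \cite{CZ,CZ2}.

\begin{prop}\label{prop:basic}
If $\rho\in C_{\mathrm c}(Y\times\SO)$ is non-negative, then $\cH+J_\rho$ is attainable.
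\end{prop}
\begin{proof}
Let $t:=\eps^\alpha$, $M:=1+\max\rho$ and $d:=(t^2/M)^{1/3}$. By \eqref{H1}, $t\ll\eps\ll d$. We divide $\R^3$ into cubes of side $d$, and group them into cubic blocks of side $\ell:=d\lceil d^{-1/2}\rceil\to0$. We also partition $\SO$ into at most $\ell/d$ Borel sets, whose diameters tend to zero with $\eps$.

For each block $X$ and each set $O$ of the partition, we place in $X$ a number $\lfloor t^{-2}\int_{X\times O}\rho\rfloor$ of particles with orientation in $O$. A block receives at most $t^{-2}M\ell^3=(\ell/d)^3$ particles, so they can be put at the centres of distinct cubes. For small $\eps$ we obtain an $\eps$-configuration, and the occupied cubes lie in a fixed compact set $Z\subseteq Y$. The total area is at most $\sigma(\partial\cP)\int\rho$. Moreover
\[
 t^2\sum_i\delta_{(x^i_\eps,R^i_\eps)}\wto^*\rho\,\d x\,\d R ,
\]
because the mass lost in rounding is $\lesssim t^2\ell^{-3}(\ell/d)=M(d/\ell)^2\to0$.

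For continuous $\phi\colon\Sz\times\mathbb S^2\to\R$, let $J^\phi_\eps[Q]:=\int_{\partial\cP_\eps}\phi(Q,\nu)\,\d\sigma$, and let $J^\phi_\rho$ be defined like $J_\rho$, with $\phi$ in place of $f_s$. A change of variables on each particle shows that
\begin{equation}\label{smooth}
 J^\phi_\eps[Q]\to J^\phi_\rho[Q]\qquad\text{for all }Q\in C^\infty(\overline Y,\Sz).
\end{equation}
Next, let $U\in H^1$, let $\cP^i$ be a particle, $q$ its cube, and $\bar U$ the mean of $U$ on $q$. The scaled trace inequality on $\cP^i$ and the Sobolev-Poincar\'e inequality on $q$ give
\[
 \int_{\partial\cP^i}|U-\bar U|^2\,\d\sigma
 \lesssim t\|\nabla U\|^2_{L^2(\cP^i)}+t\|U-\bar U\|^2_{L^6(\cP^i)}
 \lesssim t\|\nabla U\|_{L^2(q)}^2 .
\]
Since $t^2|\bar U|^2\le M\|U\|^2_{L^2(q)}$, we deduce that
\begin{equation}\label{trace}
 \int_{\partial\cP_\eps}|U|^2\,\d\sigma\lesssim t\|\nabla U\|^2+\|U\|^2 .
\end{equation}

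We claim that $\cF_\eps\to\cH+J_\rho$ along any sequence $\eps\to0$. All these functionals are supported in a common compact set. Their sublevel sets are uniformly bounded in $H^1$, by \eqref{ext}, \eqref{H3} and Poincar\'e's inequality.

For the lower bound, let $Q_\eps\wto Q$ in $H^1$. If $\phi$ is bounded and Lipschitz and $Q'$ is smooth, then \eqref{trace} and the area bound imply
\[
 \limsup_{\eps\to0}\big|J_\eps^\phi[Q_\eps]-J^\phi_\eps[Q']\big|\le C_\phi\|Q-Q'\| .
\]
By \eqref{smooth}, letting $Q'\to Q$, we obtain $J^\phi_\eps[Q_\eps]\to J^\phi_\rho[Q]$. Now $f_s$ is an increasing limit of non-negative, bounded, Lipschitz functions, so $\liminf J^{f_s}_\eps[Q_\eps]\ge J_\rho[Q]$. The volume terms are handled by Lemma~\ref{lem:small}.

For smooth $Q$, the maps $E_\eps Q$ form a recovery sequence, by \eqref{smooth}. The upper bound for general $Q$ follows by density. This proves the claim, and Lemma~\ref{lem:close} concludes the proof.
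\end{proof}

\subsection{Two obstructions}

The next result shows that the main theorems need both an unbounded area and a non-convex anchoring.

\begin{prop}\label{prop:obstr}
Suppose that, for some $\eps$-configurations in $\Omega$, $\cF_\eps-c_\eps$ $\Gamma$-converges to a functional $\cF_0\not\equiv+\infty$ with values in $\R\cup\{+\infty\}$.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma(\partial\cP_\eps)$ is bounded, then $\cF_0-\cH_\Omega$ is bounded on $\{Q\in H^1(\Omega,\Sz)\colon|Q|\le M\}$, for each $M$.
\item If $f_s(\cdot,\nu)$ is convex for all $\nu$, and $\mu\ge0$ is such that $f_b+\mu|\cdot|^2$ is convex, then $\cF_0+\mu\|\cdot\|_{L^2(\Omega)}^2$ is convex.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $|Q|\le M$, then $\cF_\eps[E_\eps Q]\le\cH_\Omega[Q]+C_M$, and $E_\eps Q\to Q$ in $L^2$ by the maximum principle. As $\cF_0[0]>-\infty$, the $c_\eps$ are bounded from above. They are bounded from below because $\cF_\eps\ge0$ and $\cF_0\not\equiv+\infty$. Finally, \eqref{ext} and Lemma~\ref{lem:small} give $\liminf\cF_\eps[Q_\eps]\ge\cH_\Omega[Q]$ whenever $Q_\eps\to Q$ in $L^2$. These estimates prove (i).

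(ii) The functionals $\cF_\eps-c_\eps+\mu\|\cdot\|_{L^2(\Omega)}^2$ are convex, and so is their $\Gamma$-limit.
\end{proof}

\section{Convergence to a prescribed energy}\label{sec:conv}

From now on we assume \eqref{H1}--\eqref{H6}.

\subsection{Constraints and capacitary terms}

Let $\cC$ be the smallest class of functionals that contains $\cH+J_\rho$ for all non-negative $\rho\in C_{\mathrm c}(Y\times\SO)$, and is closed under addition of constants and under the convergence $\cG_n\to\cG$. For an open set $U\Subset Y$, let $m_U:=\dist(\cdot,\R^3\setminus U)$.

\begin{lemma}\label{lem:C}
\begin{enumerate}[label=(\roman*)]
\item Every element of $\cC$ is attainable.
\item The pointwise limit of a non-decreasing sequence of elements of $\cC$, supported in the same compact set, belongs to $\cC$.
\item Let $\cG\in\cC$, let $U\Subset Y$ be open, and let $\rho\in C(\overline U\times\SO)$ have any sign. Then $\cG+J_{m_U\rho}+I(Q\in\cN\text{ in }U)\in\cC$.
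\end{enumerate}
\end{lemma}
\begin{proof}
Consider the attainable functionals that are $L^2$-lower semicontinuous, have bounded sublevel sets in $H^1$, and are supported in some compact set. By Proposition~\ref{prop:basic} and Lemma~\ref{lem:close}, they form a class that contains the $\cH+J_\rho$ and is closed under both operations. It therefore contains $\cC$, which proves (i). Statement (ii) follows, since a non-decreasing sequence of lower semicontinuous functionals $\Gamma$-converges to its supremum.

For fixed $\rho'\ge0$, the class $\{\cG\colon\cG+J_{\rho'}\in\cC\}$ also contains the $\cH+J_\rho$ and is closed under both operations. Hence $\cC+J_{\rho'}\subseteq\cC$. Taking $\rho':=m_U(\rho+k)$ with $k\ge\max|\rho|$ and subtracting a constant, we obtain
\[
 \cG+J_{m_U\rho}+k\,\sigma(\partial\cP)\int_Um_U\big(\bar f_s(Q)-\min\bar f_s\big)\,\d x\in\cC .
\]
We let $k\to+\infty$ and apply (ii) to get (iii).
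\end{proof}

By \eqref{H4} we have $\Psi(S^{\mathsf T}*Q,R)=\Psi(Q,SR)$, and therefore
\begin{equation}\label{rotate}
 v_\rho(S^{\mathsf T}*Q)=\int_{\SO}\rho(S^{\mathsf T}R)\Psi(Q,R)\,\d R .
\end{equation}
Thus, in (iii), the term $J_{m_U\rho}$ can be $\int_Um_U\,u(S(x)^{\mathsf T}*Q)\,\d x$, for any $u\in\cV$ and any continuous field of rotations $S$.

\medskip
A \emph{table} consists of tensors $T_{ij}\in\Sz$ and numbers $a_j$, where the \emph{type} $i$ and the \emph{state} $j$ range over finite sets. We say that the table \emph{can be pinned} if, for every finite family of disjoint closed balls in $Y$, each marked with a type, the functional
\[
 \min_j\Big\{a_j+\cH+I\big(Q=T_{ij}\text{ in the balls of type }i,\text{ for all }i\big)\Big\}
\]
belongs to $\cC$. The next lemma turns such constraints into potentials. It rests on the homogenisation theorem of \cite{MK,CM}, extended to vector-valued maps in \cite{AB}. We include a proof, since we need several types of balls and variable radii.

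\begin{lemma}\label{lem:CM}
If the table $(T_{ij},a_j)$ can be pinned, then for all non-negative $\lambda_i\in C_{\mathrm c}(Y)$,
\[
 \min_j\Big\{a_j+\cH+\sum_i\int_Y\lambda_i|Q-T_{ij}|^2\,\d x\Big\}\in\cC .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the capacity.} For $T\in\Sz$, let $W_T$ minimise $\int_{\R^3}f_e(\nabla W)$ among the maps $W\in L^6(\R^3,\Sz)$ with $\nabla W\in L^2$ and $W=T$ in $B_1$. The map $W_T$ is linear in $T$, so the minimum is a positive definite quadratic form in $T$. It is invariant under rotations by \eqref{H2}. By irreducibility, it equals $\gamma|T|^2$ for some $\gamma>0$.

For $\varrho>1$, let $\gamma_\varrho$ be the infimum of $\int_{B_\varrho}f_e(\nabla W)$ over the maps that have zero mean on $B_\varrho$ and equal a constant of norm one in $B_1$. By the Sobolev-Poincar\'e inequality, such maps are bounded in $L^6(B_\varrho)$, uniformly in $\varrho$, if their energy is bounded. Their local weak limits as $\varrho\to+\infty$ are admissible in the problem on $\R^3$. Hence $\liminf_{\varrho\to+\infty}\gamma_\varrho\ge\gamma$.

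\emph{Step 2: the balls.} Fix distinct points $y_i\in(0,1)^3$ and a small $h>0$. For each $z\in Y\cap h(y_i+\Z^3)$ with $\lambda_i(z)>0$, take the closed ball of centre $z$ and radius $r_z:=\lambda_i(z)h^3/\gamma$, and mark it with type $i$. For small $h$, the larger balls $B(z,h^2)$ are disjoint. Each of them lies in a cube $q_z$ of the grid $h\Z^3$, and these cubes lie in a fixed compact subset of $Y$.

The balls do not depend on $j$. It is therefore enough to prove that, for arbitrary tensors $T_i$, as $h\to0$,
\[
 \cH+I(Q=T_i\text{ in the balls of type }i)\to\cH+\sum_i\int_Y\lambda_i|Q-T_i|^2\,\d x .
\]
Only the $\Gamma$-convergence needs to be checked. Below, $i$ denotes the type of $z$.

\emph{Step 3: lower bound.} Let $Q_h\wto Q$ satisfy the constraints, and let $\bar Q_z$ be the mean of $Q_h$ on $B(z,h^2)$. Since $h^2/r_z\to+\infty$ uniformly in $z$, Step 1 and scaling give
\begin{equation}\label{CMlow}
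 \int_{B(z,h^2)}f_e(\nabla Q_h)\,\d x\ge(1-\mathrm o(1))\,h^3\lambda_i(z)|T_i-\bar Q_z|^2 .
\end{equation}
Let $\hat Q_z$ be the mean of $Q_h$ on $q_z$. The H\"older and Sobolev-Poincar\'e inequalities imply $|\bar Q_z-\hat Q_z|^2\lesssim h^{-2}\int_{q_z}|\nabla Q_h|^2$, so $\sum_zh^3|\bar Q_z-\hat Q_z|^2\lesssim h$. As $Q_h\to Q$ in $L^2$, the sum over $z$ of the right-hand sides of \eqref{CMlow} tends to $\sum_i\int\lambda_i|Q-T_i|^2$. The balls $B(z,h^2)$ have total volume $\lesssim h^3$, and we apply Lemma~\ref{lem:small} outside them.

\emph{Step 4: upper bound.} By density, we may take $Q$ smooth on $\overline Y$. Given $\eta>0$, choose $\zeta\in C_{\mathrm c}^\infty(\R^3)$, equal to $1$ on $B_1$, such that $\int f_e(\nabla(\zeta W_T))\le(1+\eta)\gamma|T|^2$ for all $T$. A sufficiently large dilation of a fixed cut-off function has this property. Define
\[
 Q_h(x):=Q(x)+\sum_z\big(\zeta W_{T_i-Q(z)}\big)\Big(\frac{x-z}{r_z}\Big)
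 +\sum_z\zeta\Big(\frac{x-z}{r_z}\Big)\big(Q(z)-Q(x)\big).
\]
For small $h$, this map satisfies the constraints. Both sums are supported in a set of vanishing measure. The second one has bounded gradient, so it tends to zero in $H^1$. The elastic energy of the first one is at most $(1+\eta)\sum_zh^3\lambda_i(z)|T_i-Q(z)|^2$, so it tends to zero weakly in $H^1$. Therefore
\[
 \limsup_{h\to0}\cH[Q_h]\le\cH[Q]+(1+\eta)\sum_i\int_Y\lambda_i|Q-T_i|^2\,\d x ,
\]
and $\eta$ is arbitrary.
\end{proof}

\subsection{Switches and their interactions}

We now build $N$ switches. Their joint state is a vector $\tau\in\{0,1\}^N$. An \emph{output} is a function $T\colon\{0,1\}^N\to\cN$ of one of the forms
\[
 T(\tau)=R*A_*\quad(\text{label }0),\qquad
 T(\tau)=R*A_{\tau_\ell}\quad(\text{label }\ell\in\{1,\dots,N\}),
\]
where $R\in\SO$, and $A_*$, $A_0$, $A_1$ are given by \eqref{H6}.

\begin{lemma}\label{lem:switch}
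For any finite list of outputs $T_i$, the table with entries $T_i(\tau)$ and $a_\tau=0$ can be pinned.
\end{lemma}
\begin{proof}
Let $R_i$ be the rotation that appears in $T_i$, and fix a finite family of disjoint, marked, closed balls. Each ball inherits the label of its output. Choose a smooth map $S\colon\R^3\to\SO$ that equals $R_i$ on the balls of type $i$. For instance, write $R_i=\exp X_i$ with $X_i$ skew-symmetric, and cut off $X_i$ around each ball.

\emph{Step 1: all labels are zero.} Let $U$ be the union of the open balls. By Lemma~\ref{lem:C}(iii) and \eqref{rotate}, for every $k$ we have
\[
 \cH+I(Q\in\cN\text{ in }U)+k\int_Um_U\big(v(S^{\mathsf T}*Q)-v(A_*)\big)\,\d x\in\cC .
\]
By \eqref{H6}, this sequence increases to $\cH+I(Q=S*A_*\text{ in }U)$. By Lemma~\ref{lem:C}(ii), the lemma holds in this case.

\emph{Step 2: linear terms.} Let $L\in C_{\mathrm c}(Y,\Sz)$. By Lemma~\ref{lem:span}, we can write $-L/2=\sum_i\lambda_i\,R'_i*A_*$, with finitely many rotations $R_i'$ and continuous weights $\lambda_i\ge0$ that vanish wherever $L$ does. Step 1 and Lemma~\ref{lem:CM} give, after subtracting a constant,
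\begin{equation}\label{linear}
 \cH+\int_Y\big(\Lambda|Q|^2+L\cdot Q\big)\,\d x\in\cC,\qquad\Lambda:=\sum_i\lambda_i .
\end{equation}

\emph{Step 3: wires.} For each $\ell\ge1$, join the centres of the balls with label $\ell$ by a connected finite union of segments $\Gamma_\ell\subseteq Y$. (Labels that do not occur are ignored.) Let $Z_\ell$ be the union of $\Gamma_\ell$ and these balls, and let $Z_0$ be the union of the balls with label $0$. Removing finitely many disjoint closed balls and finitely many segments does not disconnect a domain of $\R^3$. Hence we may arrange that $Z_0,\dots,Z_N$ are pairwise disjoint.

Let $U^0$ be the interior of $Z_0$. For $\ell\ge1$, let $U_n^\ell$ be the union of the open balls with label $\ell$ and the open $1/n$-neighbourhood of $\Gamma_\ell$. This set is connected. For large $n$, the sets $U^0,U_n^1,\dots,U^N_n$ have disjoint closures, contained in a fixed compact subset of $Y$. We call their union $U_n$.

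Apply \eqref{linear} with $L:=k\,m_{U_n}S*B$ in $U_n\setminus U^0$ and $L:=0$ elsewhere, and then apply Lemma~\ref{lem:C}(iii) on $U_n$. Under the constraint $Q\in\cN$ in $U_n$, the term $\int\Lambda|Q|^2$ is a constant, by \eqref{H5}. Writing $\tilde w(Q):=w(Q)+B\cdot Q$, we find that $\cC$ contains
\begin{multline*}
 \cH+I(Q\in\cN\text{ in }U_n)+k\int_{U^0}m_{U_n}\big(v(S^{\mathsf T}*Q)-v(A_*)\big)\,\d x\\
 +k\int_{U_n\setminus U^0}m_{U_n}\big(\tilde w(S^{\mathsf T}*Q)-\tilde w(A_0)\big)\,\d x .
\end{multline*}
As $k\to+\infty$, these functionals increase to $\cH$ subject to the constraints $S^{\mathsf T}*Q=A_*$ in $U^0$ and $S^{\mathsf T}*Q\in\{A_0,A_1\}$ in each $U_n^\ell$. An $H^1$-map with two possible values is constant on a connected open set. Thus
\[
 \min_\tau\big\{\cH+I(Q=A^\tau\text{ in }U_n)\big\}\in\cC
\]
for large $n$, where $A^\tau$ is a fixed smooth map that equals $S*A_*$ near $Z_0$ and $S*A_{\tau_\ell}$ near $Z_\ell$.

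Finally, for each $\tau$, as $n\to+\infty$ we have
\[
 \cH+I(Q=A^\tau\text{ in }U_n)\to\cH+I(Q=A^\tau\text{ in the balls}).
\]
The lower bound holds because the right-hand side is lower semicontinuous and does not exceed the left-hand side. The upper bound follows from Lemma~\ref{lem:cap}, with $\Gamma:=\bigcup_\ell\Gamma_\ell$. Taking the minimum over $\tau$ completes the proof.
\end{proof}

Next we let the switches interact, so that exactly one of them is on.

\begin{lemma}\label{lem:register}
Let $L_1,\dots,L_N\in C_{\mathrm c}(Y,\Sz)$ and $a_1,\dots,a_N\in\R$. There is a non-negative $\Lambda\in C_{\mathrm c}(Y)$, which vanishes wherever all the $L_j$ do, such that
\[
 \min_j\Big\{a_j+\cH+\int_Y\big(\Lambda|Q|^2-2L_j\cdot Q\big)\,\d x\Big\}\in\cC .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: action on the host.} Let $A':=A_1-A_0\ne0$, so that $A_{\tau_j}=A_0+\tau_jA'$. For each $j\ge1$, Lemma~\ref{lem:span} provides finitely many outputs with label $j$, and continuous weights $\lambda_i\ge0$, such that the sum of $\lambda_i\,R_i*A'$ over these outputs is $L_j$. A further application of that lemma provides outputs with label $0$, and weights, which cancel the sum of all the terms $\lambda_i\,R_i*A_0$. Altogether,
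\[
 \sum_i\lambda_iT_i(\tau)=\sum_j\tau_jL_j\qquad\text{for all }\tau,
\]
and $\Lambda:=\sum_i\lambda_i$ vanishes wherever all the $L_j$ do. As $|T_i(\tau)|=r$, we have
\begin{equation}\label{Gtau}
\begin{split}
 \cG^\tau&:=\cH+\sum_i\int_Y\lambda_i|Q-T_i(\tau)|^2\,\d x\\
 &\phantom{:}=\cH+\int_Y\Big(\Lambda|Q|^2+\Lambda r^2-2\sum_j\tau_jL_j\cdot Q\Big)\,\d x .
\end{split}
\end{equation}

\emph{Step 2: pair interactions.} We claim that
\begin{equation}\label{quad}
 \min_\tau\big\{\cG^\tau+p(\tau)\big\}\in\cC
 \qquad\text{for every polynomial $p$ of degree at most $2$.}
\end{equation}
For $j\ne\ell$ we have
\begin{align*}
 \tfrac12|A_{\tau_j}-R*A_{\tau_\ell}|^2&=-\big(A'\cdot(R*A')\big)\tau_j\tau_\ell+(\text{affine in }\tau),\\
 \tfrac12|A_{\tau_j}-R*A_*|^2&=-\big(A'\cdot(R*A_*)\big)\tau_j+\text{const}.
\end{align*}
By Lemma~\ref{lem:span}, both coefficients take both signs as $R$ varies. Since $\tau_j^2=\tau_j$, we can match first the mixed terms of $p$ and then the linear ones. Thus, up to a constant,
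\[
 p(\tau)=\sum_m\frac{t_m}2|X_m(\tau)-X'_m(\tau)|^2 ,
\]
a finite sum with $t_m>0$ and outputs $X_m$, $X_m'$.

Choose distinct points $y_m\in Y$, and non-negative mollifiers $\eta_n$ supported in $B_{1/n}$. For large $n$, set
\[
 \cG_n^\tau:=\cG^\tau+\sum_mt_m\int_Y\eta_n(x-y_m)
 \big(|Q-X_m(\tau)|^2+|Q-X'_m(\tau)|^2\big)\,\d x .
\]
Lemmas~\ref{lem:switch} and~\ref{lem:CM}, applied to the list of all the $T_i$, $X_m$ and $X_m'$, show that $\min_\tau\cG^\tau_n\in\cC$.

Now, $|Q-X|^2+|Q-X'|^2\ge\frac12|X-X'|^2$, with equality at the midpoint of $X$ and $X'$. Therefore $\cG_n^\tau\ge\cG^\tau+p(\tau)$. Equality holds for large $n$ if $Q=\frac12(X_m(\tau)+X'_m(\tau))$ near each $y_m$, and such maps are dense in $H^1$ by Lemma~\ref{lem:cap}. It follows that $\cG_n^\tau\to\cG^\tau+p(\tau)$ for each $\tau$, which proves \eqref{quad}.

\emph{Step 3.} In \eqref{quad}, take $p(\tau):=k(\sum_j\tau_j-1)^2+\sum_ja_j\tau_j$ and let $k\to+\infty$. In this monotone limit, only the states with exactly one non-zero entry remain. The lemma follows from \eqref{Gtau}.
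\end{proof}

We have no control on the size of $\Lambda$ in Lemma~\ref{lem:register}. However, the corresponding term is constant if $Q$ is constrained to $\cN$ where $\Lambda>0$. This gives the key property of $\cC$.

\begin{prop}\label{prop:tables}
Every table with entries $T_{ij}\in\cN$, and arbitrary $a_j$, can be pinned.
\end{prop}
\begin{proof}
Let $U$ be the union of the interiors of the given balls. Apply Lemma~\ref{lem:register} with $L_j:=k\,m_UT_{ij}$ in the balls of type $i$, and $L_j:=0$ outside $U$. Then impose the constraint $Q\in\cN$ in $U$, by Lemma~\ref{lem:C}(iii) with $\rho=0$. Under this constraint $\int\Lambda|Q|^2$ is constant, and $-2T_{ij}\cdot Q=|Q-T_{ij}|^2-2r^2$ in $U$. If $U_i$ denotes the union of the balls of type $i$, we obtain
\[
 \min_j\Big\{a_j+\cH+I(Q\in\cN\text{ in }U)+k\sum_i\int_{U_i}m_U|Q-T_{ij}|^2\,\d x\Big\}\in\cC .
\]
It remains to let $k\to+\infty$.
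\end{proof}

\subsection{Design of a single cell}

We can now force the host to stay near a given compact family of fields, and assign to each of these fields any energy we wish.

\begin{prop}\label{prop:cell}
Let $\cK\subseteq H^1(Y,K)$ be non-empty and compact in $H^1$, let $\Phi\colon\cK\to\R$ be bounded, and let $0<\delta<1$. There are $\eps_0,\Sigma_0>0$ such that, for each $\eps\le\eps_0$, some $\eps$-configuration in $Y$ of area at most $\Sigma_0$ and some constant $c$ satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item For every $P\in\cK$ there is $Q\in P+H^1_0$ with $\|Q-P\|\le\delta$ and $\cF_\eps[Q]-c\le\Phi(P)+\delta$.
\item If $\cF_\eps[Q]-c\le1/\delta$, there are $Q'\in Q+H^1_0$ and $P\in\cK$ with $\|Q'-Q\|\le\delta$, $\|Q'-P\|\le\delta$ and
\[
 \Phi(P)+\frac12\int_Yf_e(\nabla Q'-\nabla P)\,\d x\le\cF_\eps[Q]-c+\delta .
\]
\end{enumerate}
\end{prop}
\begin{proof}
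By reducing $\delta$, we may assume that $|\Phi|\le1/\delta$. Let $\mu:=3/\delta^3$.

\emph{Step 1.} There is $\lambda>0$ such that, for all $P\in\cK$ and $Q\in H^1$,
\begin{equation}\label{pin}
 \cH[Q]-\cH[P]+\lambda\|Q-P\|^2\ge\frac12\int_Yf_e(\nabla Q-\nabla P)\,\d x+\mu\|Q-P\|^2-\frac\delta3 .
\end{equation}
Otherwise there would be $\lambda_n\to+\infty$, a strongly convergent sequence $P_n\in\cK$, and maps $W_n$ such that
\begin{multline*}
 \frac12\int_Yf_e(\nabla W_n)\,\d x+(\lambda_n-\mu)\|W_n\|^2\\
 +2\mathcal B(P_n,W_n)+\int_Y\big(f_b(P_n+W_n)-f_b(P_n)\big)\,\d x<-\frac\delta3 ,
\end{multline*}
with $\mathcal B$ as in the proof of Lemma~\ref{lem:close}. Since $f_b\ge0$, the $W_n$ would be bounded in $H^1$ and tend to zero in $L^2$. The last two terms on the left would then tend to zero, which is impossible.

\emph{Step 2.} Let $\tilde\Phi:=\Phi-\cH$, a bounded function on $\cK$. We claim that
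\[
 \cG[Q]:=\cH[Q]+\inf_{P\in\cK}\big\{\lambda\|Q-P\|^2+\tilde\Phi(P)\big\}
\]
is attainable. Let $0<\eta<1$. The graph of $\tilde\Phi$ is totally bounded in $L^2\times\R$, so it has a finite $\eta$-dense subset $\{(P_j,\tilde\Phi(P_j))\}_j$. There are finitely many non-negative $\theta_i\in C_{\mathrm c}(Y)$, and tensors $T_{ij}\in\cN$, such that
\[
 \theta:=\sum_i\theta_i\le1,\qquad\|1-\theta\|\le\eta,\qquad
 \Big\|\sum_i\theta_iT_{ij}-P_j\Big\|\le\eta\quad\text{for all }j .
\]
Indeed, we first replace the $P_j$ by their means on small disjoint cubes that almost fill $Y$. These means lie in $K=\operatorname{conv}\cN$, so we can approximate each of them by an arithmetic mean of $n$ points of $\cN$, with the same $n$ for all. For each cube we then take $n$ weights $\theta_i$, equal to $1/n$ times a cut-off function of that cube.

Set $a_j:=\tilde\Phi(P_j)+\lambda\|P_j\|^2-\lambda r^2\int_Y\theta$. By Proposition~\ref{prop:tables} and Lemma~\ref{lem:CM},
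\[
 \cG_\eta:=\cH+\min_j\Big\{a_j+\lambda\sum_i\int_Y\theta_i|Q-T_{ij}|^2\,\d x\Big\}\in\cC .
\]
The expression in braces equals
\[
 \lambda\|Q-P_j\|^2+\tilde\Phi(P_j)
 +\lambda\int_Y\Big((\theta-1)|Q|^2-2Q\cdot\Big(\sum_i\theta_iT_{ij}-P_j\Big)\Big)\,\d x .
\]
Hence $|\cG_\eta[Q]-\cG[Q]|\le C\eta(1+\|Q\|_{H^1}^2)$. Moreover, $\cG$ and $\cG_\eta$ are both at least $\cH-C$, and the constants do not depend on $\eta$. Thus, given any $\delta'$, the two functionals are $\delta'$-close for small $\eta$, with $Q'=Q$ in \eqref{close}. The claim follows from Lemma~\ref{lem:C}(i).

\emph{Step 3.} Choose the configuration and $c$ so that $\cF_\eps-c$ is $\delta/3$-close to $\cG$. Since $\cG[P]\le\Phi(P)\le1/\delta$ for $P\in\cK$, we obtain (a).

For (b), let $Q'$ be given by \eqref{close}, and let $P$ realise the infimum in $\cG[Q']$ up to $\delta/3$. By \eqref{pin},
\[
 \Phi(P)+\frac12\int_Yf_e(\nabla Q'-\nabla P)\,\d x+\mu\|Q'-P\|^2\le\cF_\eps[Q]-c+\delta .
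\]
In particular $\mu\|Q'-P\|^2\le3/\delta$, that is, $\|Q'-P\|\le\delta$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:periodic} and~\ref{th:all}}

In both proofs we apply Proposition~\ref{prop:cell} once for each integer $k\ge2$, and obtain a threshold $\eps_k$ and an area bound $\Sigma_k$. We reduce the thresholds so that they decrease strictly to zero. For $\eps_{k+1}<\eps\le\eps_k$ we use the configuration of stage $k$, so that $k=k(\eps)\to+\infty$ as $\eps\to0$. To obtain Remark~\ref{rk:area}, it suffices to require in addition that $\Sigma(\eps)\ge k^3\Sigma_k$ for $\eps\le\eps_k$.

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
At stage $k$ we take $h:=1/k$, $Y:=(0,h)^3$, $\delta:=h^4$ and
\[
 \cK:=\big\{P\in W^{2,\infty}(Y,K)\colon\|P\|_{W^{2,\infty}}\le h^{-3}\big\},\qquad
 \Phi(P):=\int_Yf(P,\nabla P)\,\d x .
\]
These choices do not involve $\Omega$ or $g$. Given $\Omega$, let $\Omega^h$ be the union of the cells of the periodic repetition, and let $n_h\le|\Omega|h^{-3}$ be their number. Then $|\Omega\setminus\Omega^h|\to0$. We set $c_\eps:=n_hc$, with $c$ as in Proposition~\ref{prop:cell}.

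\emph{Compactness.} Suppose that $\cF_\eps[Q_\eps]-c_\eps\le M$ along a sequence $\eps\to0$. Let $e_z$ be the energy of $Q_\eps$ in the cell with index $z$, minus $c$, so that
\[
 \cF_\eps[Q_\eps]-c_\eps=\sum_ze_z+\cH_{\Omega\setminus\Omega^h}[Q_\eps].
\]
Either $e_z>1/\delta$, or (b) applies; in both cases $e_z\ge-\lambda_fh^3-h^4$. Consequently $e_z\le M+C\le1/\delta$ for all $z$, if $\eps$ is small, and (b) applies in every cell.

We replace $Q_\eps$, in each cell, by the map $Q'$ given by (b). Since the traces are unchanged, this defines a map $Q'_\eps\in H^1(\Omega,\Sz)$ that equals $Q_\eps$ outside $\Omega^h$. In each cell, let $P_\eps$ be the map $P$ given by (b) and $D_\eps$ its gradient. We extend both by zero outside $\Omega^h$. Summing over the cells, we obtain
\begin{gather}
 \|Q'_\eps-Q_\eps\|_{L^2(\Omega)}+\|Q_\eps'-P_\eps\|_{L^2(\Omega^h)}\lesssim h^{5/2},\label{sum1}\\
 \int_{\Omega^h}\Big(f(P_\eps,D_\eps)+\frac12f_e(\nabla Q'_\eps-D_\eps)\Big)\,\d x
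 +\cH_{\Omega\setminus\Omega^h}[Q'_\eps]\le\cF_\eps[Q_\eps]-c_\eps+|\Omega|h .\label{sum2}
\end{gather}
Hence $D_\eps$ is bounded in $L^2$ and $Q'_\eps$ is bounded in $H^1$. Along a subsequence, $Q'_\eps\wto Q$ in $H^1(\Omega)$. By \eqref{sum1}, both $Q_\eps$ and $P_\eps$ converge to $Q$ in $L^2$. This proves (i), and shows that $Q\in H^1(\Omega,K)$. If the $Q_\eps$ have trace $g$, then so does $Q$.

\emph{Lower bound.} We claim that $D_\eps\wto\nabla Q$ in $L^2$. Let $0\le\zeta_h\le1$ be a Lipschitz function that vanishes outside $\Omega^h$ and on the faces of the cells, equals $1$ at the points of $\Omega^h$ at distance at least $h^2$ from the faces, and satisfies $|\nabla\zeta_h|\le h^{-2}$. Then $|\Omega\cap\{\zeta_h\ne1\}|\to0$. For $\varphi\in C^\infty_{\mathrm c}(\Omega)$, an integration by parts in each cell and \eqref{sum1} give
\[
 \Big|\int_\Omega\varphi\,\zeta_h(\nabla Q'_\eps-D_\eps)\,\d x\Big|\lesssim h^{-2}h^{5/2}\to0 .
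\]
The same integral with $1-\zeta_h$ in place of $\zeta_h$ tends to zero by the Cauchy-Schwarz inequality. This proves the claim.

We now use Ioffe's theorem \cite{Ioffe}: if $f$ is continuous, bounded from below and convex in its second argument, then $(P,D)\mapsto\int_\Omega f(P,D)$ is sequentially lower semicontinuous under strong $L^2$-convergence of $P$ and weak $L^2$-convergence of $D$. (To apply it, extend $f$ by composing with the nearest-point projection onto $K$.) Together with \eqref{sum2} and $|\Omega\setminus\Omega^h|\to0$, it gives $\cF_0[Q]\le\liminf(\cF_\eps[Q_\eps]-c_\eps)$.

\emph{Upper bound.} Let $Q\in H^1(\Omega,K)$. By extension and projection onto $K$, we may assume that $Q\in H^1(\R^3,K)$. Let $Q^h$ be its mollification at scale $h$. This map takes values in $K$, and $\|Q^h\|_{W^{2,\infty}}\lesssim h^{-2}$. Define
\[
 U_h:=Q+\min\{1,\dist(\cdot,\partial\Omega)/h\}\,(Q^h-Q).
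\]
Then $U_h$ takes values in $K$ and has the same trace as $Q$. Moreover $U_h\to Q$ in $H^1(\Omega)$, because
\[
 h^{-1}\|Q^h-Q\|_{L^2(\{\dist(\cdot,\partial\Omega)<h\})}
 \lesssim\|\nabla Q\|_{L^2(\{\dist(\cdot,\partial\Omega)<2h\})}\to0 .
\]
In each cell $U_h=Q^h$, which for small $h$ is a translate of an element of $\cK$. We replace it by the map given by (a), and call the result $Q_\eps$. Then $Q_\eps\to Q$ in $L^2$, $Q_\eps=Q$ on $\partial\Omega$, and
\[
 \cF_\eps[Q_\eps]-c_\eps\le\int_{\Omega^h}f(U_h,\nabla U_h)\,\d x
 +\cH_{\Omega\setminus\Omega^h}[U_h]+|\Omega|h\to\cF_0[Q].
\]
This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Every $\Gamma$-limit is lower semicontinuous. Conversely, let $\cF_0$ be lower semicontinuous. By separability, there is a sequence $(U_j)$ in $\{\cF_0<+\infty\}$ such that the points $(U_j,\cF_0[U_j])$ are dense in the finite part of the graph of $\cF_0$. At stage $k$, choose by mollification maps $P_{j,k}\in H^1(\Omega,K)$ with $\|P_{j,k}-U_j\|\le1/k$, for $j\le k$. We take $Y:=\Omega$, $\delta:=1/k$, $c_\eps:=c$ and
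\[
 \cK:=\{P_{1,k},\dots,P_{k,k}\},\qquad
 \Phi(P):=\min\{\cF_0[U_j]\colon j\le k,\ P_{j,k}=P\}.
\]

By (a), the $\Gamma$-lim\,sup of $\cF_\eps-c_\eps$ is at most $\cF_0$ at each $U_j$. The $\Gamma$-lim\,sup is lower semicontinuous, so by the choice of the $U_j$ it is at most $\cF_0$ everywhere.

If $\cF_\eps[Q_\eps]-c_\eps\le M$ and $\eps$ is small, then (b) provides an index $j(\eps)$ such that
\[
 \|Q_\eps-U_{j(\eps)}\|\le3/k,\qquad\cF_0[U_{j(\eps)}]\le\cF_\eps[Q_\eps]-c_\eps+1/k .
\]
The lower bound now follows from the lower semicontinuity of $\cF_0$. The same two inequalities give the compactness statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
For fixed $\eps$, the sublevel sets of $\cF_\eps$ are bounded in $H^1$. They are also weakly sequentially closed, since $f_s\ge0$ and Fatou's lemma applies to the surface term. Hence $\cF_\eps$ attains its minimum on any $L^2$-closed set on which it is not identically $+\infty$. The statement on global minimisers follows from $\Gamma$-convergence and compactness.

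For local minimisers we argue as in \cite{KS}. Let $Q_\eps$ minimise $\cF_\eps$ in the given ball. Comparison with a recovery sequence gives $\limsup(\cF_\eps[Q_\eps]-c_\eps)\le\cF_0[Q_0]$. Thus $(Q_\eps)$ is relatively compact as $\eps\to0$, and its limit points minimise $\cF_0$ in the ball. Therefore $Q_\eps\to Q_0$, and $Q_\eps$ lies in the interior of the ball for small $\eps$.
\end{proof}

\section{Applications to Landau-de Gennes materials}\label{sec:LdG}

It remains to check \eqref{H5} and \eqref{H6} for physical anchoring energies. We call $\cP$ \emph{anisotropic} if $\int_{\partial\cP}\nu_{\cP}\otimes\nu_{\cP}\,\d\sigma$ is not a multiple of the identity. Examples are all rectangular boxes other than cubes, and all circular cylinders whose height differs from their diameter. Consider the family
\begin{equation}\label{family}
 f_s(Q,\nu)=w_0|Q|^2+w_1\,\nu\cdot Q\nu+w_2(\nu\cdot Q\nu)^2+w_3\,\nu\cdot Q^2\nu+w_4|Q|^4+\text{const},
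\end{equation}
with $w_4>0$. It satisfies \eqref{H4} if the constant is large enough.

\begin{prop}\label{prop:family}
Let $\cP$ be anisotropic, and suppose that
\[
 w_1\ne0,\qquad\kappa:=w_3+\tfrac47w_2\ne0,\qquad
 r^2:=-\frac{w_0+\frac2{15}w_2+\frac13w_3}{2w_4}>0 .
\]
Then \eqref{family} satisfies \eqref{H5} and \eqref{H6}, and $K=\{|Q|\le r\}$.
\end{prop}
\begin{proof}
Let $(Q^2)_0$ be the trace-free part of $Q^2$. We have $\Delta(x\cdot Qx)^2=8\,x\cdot Q^2x$ and $\Delta|x|^4=20|x|^2$, while $\Delta(|x|^2y)=14y$ for any harmonic quadratic form $y$. It follows that
\[
 (x\cdot Qx)^2-\tfrac47|x|^2\,x\cdot(Q^2)_0x-\tfrac2{15}|Q|^2|x|^4
\]
is harmonic. Therefore $\bar f_s=w_4(|Q|^2-r^2)^2+\text{const}$, so $\cN=\{|Q|=r\}$. Moreover, the component of degree two in the expansion of $f_s(Q,\cdot)$ in spherical harmonics is $\nu\cdot(w_1Q+\kappa(Q^2)_0)\nu$. Since $\cP$ is anisotropic, Lemma~\ref{lem:moments} applies with $\ell=2$. It shows that $\cV$ contains the function $Q\mapsto M\cdot(w_1Q+\kappa Q^2)$, for every $M\in\Sz$.

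Take a unit vector $e$ and $M:=-\kappa^{-1}(e\otimes e-\frac13\Id)$. On $\cN$, the corresponding function is
\[
 v(Q)=-|Qe|^2-\frac{w_1}\kappa\,e\cdot Qe+\frac{r^2}3 .
\]
Let $A:=r\sqrt{3/2}\,(e\otimes e-\frac13\Id)\in\cN$. For $Q\in\Sz$ we have $|Qe|^2\le\frac23|Q|^2$, with equality only for multiples of $A$. Thus the first term of $v$ is minimal on $\cN$ exactly at $A$ and $-A$. The second term is a non-zero multiple of $A\cdot Q$, so it is minimal at exactly one of these two points. Hence \eqref{H6} holds with this $v$, with $w:=v$, and with $B$ chosen to cancel the linear term.
\end{proof}

We now take the host \eqref{fe}--\eqref{fb}, with $c>0$ and
\begin{equation}\label{Longa}
 L_1>0,\qquad-L_1<L_3<2L_1,\qquad L_2>-\tfrac35L_1-\tfrac1{10}L_3 .
\end{equation}
These inequalities make $f_e$ positive definite \cite{Longa}. The target is a second, possibly chiral, Landau-de Gennes material:
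\[
 \cF'[Q]:=\int_\Omega\big(f_e'(\nabla Q)+L_4'\,\epsilon_{ijk}Q_{il}\,\partial_jQ_{kl}+f_b'(Q)\big)\,\d x .
\]
Here $f_e'$ has the form \eqref{fe}, with any constants $L_1',L_2',L_3'$ that satisfy \eqref{Longa}. The number $L_4'$ is arbitrary, and $f'_b$ is any continuous function that is bounded from below.

\begin{theorem}\label{th:LdG}
Assume \eqref{H1}, let $\cP$ be anisotropic, and let $f_s$ be the Fournier-Galatola energy \eqref{FG} with $W_1<\frac52s^2W_2$. Then Theorems~\ref{th:periodic} and~\ref{th:all} hold with $K=\{|Q|\le r\}$, where $r$ is given by \eqref{r}.

In particular, for every $\cF'$ as above there are periodic configurations such that, in every bounded Lipschitz domain $\Omega$, $\cF_\eps-c_\eps$ $\Gamma$-converges to the restriction of $\cF'$ to $H^1(\Omega,K)$. If $Q_0$ is an isolated $H^1$-local minimiser of $\cF'$ with boundary datum $g$, and $|Q_0|\le r$, then $Q_0$ is the $L^2$-limit of local minimisers of $\cF_\eps$ with boundary datum $g$.
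\end{theorem}
\begin{proof}
We have $|\tilde Q|^2-s^2=|Q|^2-\frac23s^2$ and
\begin{equation}\label{FGexp}
\begin{split}
 |\tilde Q-\Pi\tilde Q\Pi|^2&=2|\tilde Q\nu|^2-(\nu\cdot\tilde Q\nu)^2\\
 &=2|Q\nu|^2-(\nu\cdot Q\nu)^2+\tfrac23s\,\nu\cdot Q\nu+\tfrac19s^2 .
\end{split}
\end{equation}
Thus \eqref{FG} has the form \eqref{family}, with
\[
 (w_0,w_1,w_2,w_3,w_4)=\big(-\tfrac43s^2W_2,\ \tfrac23sW_1,\ -W_1,\ 2W_1,\ W_2\big).
\]
We find $\kappa=\frac{10}7W_1$ and the value \eqref{r} for $r^2$, so Proposition~\ref{prop:family} applies. The integrand of $\cF'$, restricted to $Q\in K$, satisfies the assumptions of Theorem~\ref{th:periodic}.

By Corollary~\ref{cor:min}, it only remains to show that $Q_0$ is the unique minimiser of $\cF'$ among the $K$-valued maps with trace $g$ in a small $L^2$-ball. If not, there would be such maps $Q_n\ne Q_0$ with $Q_n\to Q_0$ in $L^2$ and $\cF'[Q_n]\le\cF'[Q_0]$. They would converge weakly in $H^1$, so the chiral and bulk terms would converge. Then $\limsup\int f_e'(\nabla Q_n)\le\int f'_e(\nabla Q_0)$, which forces strong convergence in $H^1$. This contradicts the assumption on $Q_0$.
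\end{proof}

The uniaxial tensors preferred by the surface have norm $\sqrt{2/3}\,s$, and $r$ tends to this value as $W_1/W_2\to0$. For a one-constant host, the range of Theorem~\ref{th:all} cannot be much larger.

\begin{prop}\label{prop:sharp}
Let $L_2=L_3=0$, let $f_s$ be given by \eqref{FG}, and set
\[
 \bar r^{\,2}:=\frac23s^2+\frac{W_1}{48W_2}.
\]
If $A\in\Sz$ and $|A|>\bar r$, then $I(Q=A\text{ in }\Omega)$ is not the $\Gamma$-limit of $\cF_\eps-c_\eps$, for any $\eps$-configurations and any constants $c_\eps$.
\end{prop}
\begin{proof}
Let $q:=\nu\cdot Q\nu$, and note that $2q^2+\frac23sq\ge-s^2/18$. By \eqref{FGexp} and $|Q\nu|\ge|q|$, for $|Q|\ge\bar r$ we have
\[
 Q\cdot\nabla_Qf_s\ge W_1\big(2q^2+\tfrac23sq\big)+4W_2|Q|^2\big(|Q|^2-\tfrac23s^2\big)\ge0 .
\]
Hence the projection $\Theta$ onto $\{|Q|\le\bar r\}$ increases neither the surface energy nor the elastic energy, and $\cF_\eps[E_\eps\Theta Q]\le\cF_\eps[Q]+C$ for all $Q$. If $Q_\eps\to A$ in $L^2$, then $E_\eps\Theta Q_\eps\to\Theta A$. So a $\Gamma$-limit that is finite at $A$ cannot equal $+\infty$ at $\Theta A\ne A$.
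\end{proof}

\begin{remark}
The restriction to $K$ disappears if the parameter $s$ in \eqref{FG} may depend on $\eps$. At stage $k$ of the proof of Theorem~\ref{th:all}, take the $P_{j,k}$ smooth and bounded, and then choose $s$ so large that they take values in $K$. In this way one obtains every lower semicontinuous functional $L^2(\Omega,\Sz)\to\R\cup\{+\infty\}$ that is not identically $+\infty$.
\end{remark}

\appendix
\section{Technical results}

\subsection{Positive combinations of rotated tensors}

\begin{lemma}\label{lem:span}
Let $A\in\Sz\setminus\{0\}$. For every $M\in\Sz\setminus\{0\}$, the function $R\mapsto M\cdot(R*A)$ takes both signs. The convex hull of the orbit of $A$ is a neighbourhood of $0$. Moreover, there are finitely many rotations $R_i$ and continuous functions $\beta_i\colon\Sz\to[0,+\infty)$, with $\beta_i(0)=0$, such that
\[
 L=\sum_i\beta_i(L)\,R_i*A\qquad\text{for all }L\in\Sz .
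\]
\end{lemma}
\begin{proof}
By irreducibility, the orbit of $A$ spans $\Sz$ and $\int R*A\,\d R=0$. Thus $M\cdot(R*A)$ has zero mean and does not vanish identically. This proves the first statement, and the second follows by separation. Consequently, if $(M_a)$ is an orthonormal basis of $\Sz$, each of the ten tensors $\pm M_a$ is a finite, non-negative combination of points of the orbit. We insert these combinations in
\[
 L=\sum_a\big((L\cdot M_a)^+M_a+(L\cdot M_a)^-(-M_a)\big). \qedhere
\]
\end{proof}

\subsection{Averaged surface energies}

Let $\cY_\ell$ be the space of real spherical harmonics of degree $\ell$, and $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\mathbb S^2)$. The space $\cY_2$ consists of the functions $\nu\cdot M\nu$ with $M\in\Sz$, and $\langle\nu\cdot M\nu,\nu\cdot M'\nu\rangle=\frac{8\pi}{15}M\cdot M'$.

\begin{lemma}\label{lem:moments}
Suppose that the linear form $y\mapsto\int_{\partial\cP}y(\nu_{\cP})\,\d\sigma$ does not vanish identically on $\cY_\ell$. Then, for every $y\in\cY_\ell$, the function $Q\mapsto\langle f_s(Q,\cdot),y\rangle$ belongs to $\cV$.
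\end{lemma}
\begin{proof}
For each $k$, let $m_k\in\cY_k$ represent this linear form on $\cY_k$, so that $m_\ell\ne0$. Set $\rho(R):=\langle y\circ R,m_\ell\rangle$. The spaces $\cY_k$ are pairwise inequivalent, absolutely irreducible representations of $\SO$. For $\phi\in\cY_k$, Schur's orthogonality relations give
\begin{align*}
 \int_{\SO}\rho(R)\int_{\partial\cP}\phi(R\nu_{\cP})\,\d\sigma\,\d R
 &=\int_{\SO}\langle y\circ R,m_\ell\rangle\langle\phi\circ R,m_k\rangle\,\d R\\
 &=\frac{\langle m_\ell,m_\ell\rangle}{2\ell+1}\,\langle\phi,y\rangle .
\end{align*}
By linearity and uniform approximation, the first and last expressions agree for every continuous $\phi$. We conclude by taking $\phi:=f_s(Q,\cdot)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} N.~Ansini and A.~Braides, Asymptotic analysis of periodically-perforated nonlinear media, \emph{J. Math. Pures Appl.} 81 (2002), 439--451.

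\bibitem{AW} H.~Attouch and R.~J.-B.~Wets, Quantitative stability of variational systems. I. The epigraphical distance, \emph{Trans. Amer. Math. Soc.} 328 (1991), 695--729.

\bibitem{BB} M.~Bellieud and G.~Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998), 407--436.

\bibitem{Bennett} T.~P.~Bennett, G.~D'Alessandro and K.~R.~Daly, Multiscale models of colloidal dispersion of particles in nematic liquid crystals, \emph{Phys. Rev. E} 90 (2014), 062505.

\bibitem{BCG} L.~Berlyand, D.~Cioranescu and D.~Golovaty, Homogenization of a Ginzburg-Landau model for a nematic liquid crystal with inclusions, \emph{J. Math. Pures Appl.} 84 (2005), 97--136.

\bibitem{Calderer} M.~C.~Calderer, A.~DeSimone, D.~Golovaty and A.~Panchenko, An effective model for nematic liquid crystal composites with ferromagnetic inclusions, \emph{SIAM J. Appl. Math.} 74 (2014), 237--262.

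\bibitem{CS1} M.~Camar-Eddine and P.~Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

\bibitem{CS2} M.~Camar-Eddine and P.~Seppecher, Determination of the closure of the set of elasticity functionals, \emph{Arch. Ration. Mech. Anal.} 170 (2003), 211--245.

\bibitem{CCZ} G.~Canevari, K.~Cherednichenko and A.~Zarnescu, A not-so-strange term coming from somewhere, arXiv:2511.20071.

\bibitem{CZ} G.~Canevari and A.~Zarnescu, Design of effective bulk potentials for nematic liquid crystals via colloidal homogenisation, \emph{Math. Models Methods Appl. Sci.} 30 (2020), 309--342; arXiv:1901.03541.

\bibitem{CZ2} G.~Canevari and A.~Zarnescu, Polydispersity and surface energy strength in nematic colloids, \emph{Math. Eng.} 2 (2020), 290--312; arXiv:1910.03342.

\bibitem{Ceuca} R.-D.~Ceuca, Cubic microlattices embedded in nematic liquid crystals: a Landau-de Gennes study, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021), no.~95.

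\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{DalMaso} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{DC} G.~De las Cuevas and T.~S.~Cubitt, Simple universal models capture all classical spin physics, \emph{Science} 351 (2016), 1180--1183.

\bibitem{FG} J.-B.~Fournier and P.~Galatola, Modeling planar degenerate wetting and anchoring in nematic liquid crystals, \emph{Europhys. Lett.} 72 (2005), 403--409.

\bibitem{Ioffe} A.~D.~Ioffe, On lower semicontinuity of integral functionals. I, \emph{SIAM J. Control Optim.} 15 (1977), 521--538.

\bibitem{KS} R.~V.~Kohn and P.~Sternberg, Local minimisers and singular perturbations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 69--84.

\bibitem{Longa} L.~Longa, D.~Monselesan and H.-R.~Trebin, An extension of the Landau-Ginzburg-de Gennes theory for liquid crystals, \emph{Liq. Cryst.} 2 (1987), 769--796.

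\bibitem{Lucas} A.~Lucas, Ising formulations of many NP problems, \emph{Front. Phys.} 2 (2014), no.~5.

\bibitem{MK} V.~A.~Marchenko and E.~Ya.~Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.

\bibitem{RAM} P.~Rajamanickam, F.~Almutari and A.~Majumdar, Colloidal nanoparticles in liquid crystals: bulk properties, biaxiality and untwisting in cholesterics, \emph{IMA J. Appl. Math.} (2026); arXiv:2506.01417.

\bibitem{Reznikov} Yu.~Reznikov, O.~Buchnev, O.~Tereshchenko, V.~Reshetnyak, A.~Glushchenko and J.~West, Ferroelectric nematic suspension, \emph{Appl. Phys. Lett.} 82 (2003), 1917--1919.

\bibitem{Smalyukh} I.~I.~Smalyukh, Liquid crystal colloids, \emph{Annu. Rev. Condens. Matter Phys.} 9 (2018), 207--226.

\end{thebibliography}

\end{document}
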